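\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\let\sp\relax
\DeclareMathOperator{\sp}{sp}
\DeclareMathOperator{\so}{so}
\let\o\relax
\DeclareMathOperator{\o}{o}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\la}{\lambda}
\newcommand{\x}{\mathbf{x}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

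\begin{document}
\title[Immanants for skew characters]{Immanant positivity for skew symplectic and orthogonal characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albion, Fischer, H\"ongesberg and Schreier-Aigner wrote the skew symplectic and
orthogonal characters as dual Jacobi--Trudi determinants. In the symplectic and
odd orthogonal cases we show that every Kazhdan--Lusztig immanant of their
matrices is a non-negative combination of irreducible symplectic characters,
with no restriction on the rank. This is an analogue of a theorem of Haiman, and
the proof constructs Soergel bimodules from isotropic flags. We then extend the
result to ribbon matrices, among them the Giambelli matrices. As consequences we
obtain the cell transfer inequality for $\mathrm{Sp}(2n,\C)$ for all $n$, and a
conjecture of Nguyen and Pylyavskyy on Schur functions.
\end{abstract}

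\maketitle

\section{Introduction}

The characters of the classical groups can be written as determinants in many
ways. For the general linear group one has the Jacobi--Trudi formula, its dual,
and the formulae of Giambelli and of Lascoux and Pragacz. Each comes from
cutting a Young diagram into ribbons, and Hamel and Goulden \cite{HG} found a
single identity containing them all.

The matrices in these formulae have a positivity property which goes well beyond
their determinants. The determinant of an $N\times N$ matrix is one of its $N!$
Kazhdan--Lusztig immanants. Haiman \cite{Hai} proved that all of these are Schur
positive for a Jacobi--Trudi matrix; see also \cite[Proposition~3]{RS06}. Lam,
Postnikov and Pylyavskyy \cite{LPP} deduced from this a number of inequalities
between tensor products, the basic one being the cell transfer inequality.
Recently Nguyen and Pylyavskyy \cite{NP} conjectured that Haiman's theorem holds
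for ribbon decomposition matrices, and proved this for the Temperley--Lieb
immanants.

Skew characters of the symplectic and orthogonal groups were introduced by Koike
and Terada \cite{KT}. Jacobi--Trudi formulae for them are due to Jing, Li and
Wang \cite{JLW}. Albion, Fischer, H\"ongesberg and Schreier-Aigner \cite{AFHS}
then used lattice paths to prove dual Jacobi--Trudi and Giambelli-type formulae.
As far as we know, no counterpart of Haiman's theorem has been available here.
Tensor product inequalities were obtained by Gao, Orelowitz and Yong
\cite[Theorem~7.4]{GOY} and by Le and Nguyen \cite{LN}, but these concern the
universal characters. They do not carry over to a group of small rank, because
the modification rules introduce signs.

We prove such a counterpart for the symplectic and odd orthogonal matrices of
\cite{AFHS}, in every rank. The coefficients are shown to be multiplicities in
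Soergel bimodules for the symmetric group. We obtain the bimodules from the
spaces underlying Kato's exotic Springer theory \cite{Kato}. The orthogonality
argument which starts our induction is modelled on that of Bezrukavnikov
\cite{Bez} for the nilpotent cone, adapted to the exotic cone by Nandakumar
\cite{Nan}. Coherent sheaves were related to Soergel bimodules in the ordinary
setting by Dodd \cite{Dodd}.

Section~\ref{sec:results} contains the statements. The bimodules are constructed
in Section~\ref{sec:model} and applied to the dual Jacobi--Trudi matrices in
Section~\ref{sec:JT}. In Section~\ref{sec:ribbon} we pass to ribbon matrices
using the cyclic symmetry of the Grassmannian.

\section{Definitions and main results}\label{sec:results}

Fix integers $m,n\geq0$ and let $\x=(x_1,\dots,x_n)$. We write $e_r$ for the
$r$-th elementary symmetric polynomial in $x_1^{\pm1},\dots,x_n^{\pm1}$, so that
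$e_r=e_{2n-r}$. A partition $\la$ has length $l(\la)$ and conjugate $\la'$. The
irreducible characters of $\mathrm{Sp}(2n,\C)$ are the $\sp_\nu(\x)$ with
$l(\nu)\leq n$, and a non-negative integer combination of them is called
\emph{$\sp$-positive}. Such combinations are closed under products.

A skew shape $\la/\mu$ is \emph{admissible} if $l(\mu)\leq m$ and
$l(\la)\leq n+m$. For $\chi\in\{\sp,\so,\o\}$, let $\chi^m_{\la/\mu}$ be its skew
symplectic, odd orthogonal or even orthogonal character. Let $[P]$ be $1$ if $P$
holds and $0$ otherwise, and define upper unitriangular matrices indexed by
$s,t\in\Z$ by
\begin{equation}\label{eq:A}
\begin{aligned}
A^{\sp}_{s,t}&=e_{t-s}-[s\leq m]\,e_{t+s-2m-2},\\
A^{\so}_{s,t}&=e_{t-s}+[s\leq m]\,e_{t+s-2m-1},\\
A^{\o}_{s,t}&=e_{t-s}+[s<m]\,e_{t+s-2m}.
\end{aligned}
\end{equation}
In this notation \cite[Theorem~2.1]{AFHS} says that, for admissible $\la/\mu$
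and $N\geq\la_1$,
\begin{equation}\label{eq:JT}
\chi^m_{\la/\mu}=\det_{1\leq i,j\leq N}\big(A^\chi_{\mu_i'-i+1,\;\la_j'-j+1}\big).
\end{equation}

For $w\in\Sg_N$ let $C_w=\sum_{\sigma\leq w}P_{\sigma,w}(1)\,\sigma$, where the
$P_{\sigma,w}$ are the Kazhdan--Lusztig polynomials. The \emph{Kazhdan--Lusztig
immanants} \cite{RS06} of an $N\times N$ matrix $M$ are defined by
\begin{equation}\label{eq:imm}
\sum_{\sigma\in\Sg_N}M_{1,\sigma(1)}\cdots M_{N,\sigma(N)}\,\sigma
=\sum_{w\in\Sg_N}\Imm_w(M)\,C_w .
\end{equation}
For $w$ the identity one gets $\det M$. Transposing $M$, or reversing both its
rows and its columns, permutes the immanants. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\chi\in\{\sp,\so\}$, and take integers $m\geq s_1\geq\dots\geq s_N$ and
$n+m\geq t_1\geq\dots\geq t_N$. Then
\[
\Imm_w\big(A^\chi_{s_i,t_j}\big)_{1\leq i,j\leq N}
\]
is $\sp$-positive for every $w\in\Sg_N$.
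\end{thm}

This covers the matrices in \eqref{eq:JT} and also allows repeated rows and
columns. The irreducible characters of $\Sg_N$ are non-negative on each $C_w$
\cite[Lemma~1.1]{Hai}, so the ordinary immanants of these matrices are
$\sp$-positive too.

We turn to ribbons. The \emph{index} of the cell in row $i$ and column $j$ is
$i-j$. A set $\Theta\subseteq\Z$ determines an infinite ribbon with one cell of
each index: cell $c$ lies to the left of cell $c-1$ if $c\in\Theta$, and below
it otherwise. Denote by $[s,t)$ the section formed by the cells $s,\dots,t-1$.
For $s<t$ put $\Theta'=\{c\in\Theta:s<c<t\}$ and
\begin{equation}\label{eq:ribbon}
\chi_\Theta[s,t)=\det A^\chi\big[\{s\}\cup\Theta',\;\Theta'\cup\{t\}\big],
\end{equation}
where the brackets list rows and columns. This is the determinant \eqref{eq:JT}
formed from the columns of the ribbon $[s,t)$. We set $\chi_\Theta[s,s)=1$, and
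$\chi_\Theta[s,t)=0$ for $s>t$.

The diagonal translates of the infinite ribbon cut $\la/\mu$ into connected
pieces $[s_1,t_1),\dots,[s_k,t_k)$. These are the outside decompositions of
\cite{HG}. As in \cite{NP}, the shape is \emph{compatible} with $\Theta$ if no
translate contains two pieces. In that case we number the pieces in the order of
their translates, from north-west to south-east.

\begin{thm}\label{thm:ribbon}
Let $\la/\mu$ be admissible, let $\Theta\subseteq\Z$, and put
$M=\big(\chi_\Theta[s_i,t_j)\big)_{1\leq i,j\leq k}$.
\begin{enumerate}
\item[(i)] For $\chi\in\{\sp,\so,\o\}$ we have $\chi^m_{\la/\mu}=\det M$.
\item[(ii)] Suppose that $\chi\in\{\sp,\so\}$, that $\Theta\subseteq\Z_{\leq m}$
and that $\la/\mu$ is compatible with $\Theta$. Then $\Imm_w(M)$ is
$\sp$-positive for every $w\in\Sg_k$.
\end{enumerate}
\end{thm}

The choices $\Theta=\varnothing$, $\Z$ and $\Z_{\leq0}$ give the decompositions
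into columns, rows and hooks treated in \cite{AFHS}. Part (i) is a formal
consequence of \eqref{eq:JT} and known identities for Macdonald's ninth
variation \cite{FK,KY}; the substance lies in (ii). For $\Theta=\Z_{\leq0}$ and
$\mu=\varnothing$, part (ii) applies to the Giambelli matrix
$(\chi^m_{(\alpha_i|\beta_j)})$ of $\la=(\alpha|\beta)$. The same proof settles
\cite[Conjecture~1.2]{NP}.

\begin{thm}\label{thm:NP}
Let $\la/\mu$ be any skew shape compatible with some $\Theta\subseteq\Z$. All
Kazhdan--Lusztig immanants of the matrix of skew Schur functions of the ribbons
$[s_i,t_j)$ are Schur positive.
\end{thm}

Finally, write $\vee$ and $\wedge$ for the union and intersection of Young
diagrams.

\begin{cor}\label{cor:cell}
For $\chi\in\{\sp,\so\}$ and admissible shapes $\la/\mu$ and $\nu/\kappa$,
\[
\chi^m_{(\la\vee\nu)/(\mu\vee\kappa)}\,\chi^m_{(\la\wedge\nu)/(\mu\wedge\kappa)}
-\chi^m_{\la/\mu}\,\chi^m_{\nu/\kappa}
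\]
is $\sp$-positive. In particular, for every $n$, the irreducible
$\mathrm{Sp}(2n,\C)$-modules satisfy
$V_\la\otimes V_\nu\hookrightarrow V_{\la\vee\nu}\otimes V_{\la\wedge\nu}$.
\end{cor}

Theorem~\ref{thm:main} is false for $\chi=\o$, since
$\o^0_{(2)}=\sp_{(2)}-1$. One may ask whether the immanants for $\chi=\so$ and
$\chi=\o$ are positive in the characters of $\mathrm{O}(2n,\C)$. We have not
been able to decide this.

\section{Soergel bimodules and isotropic flags}\label{sec:model}

\subsection{Soergel bimodules}

Let $R=\C[y_1,\dots,y_N]$ with $\deg y_i=1$. Put $R_0=R^{\Sg_N}$ and
$Z=R\otimes_{R_0}R$. A \emph{Soergel bimodule} is a graded direct summand of a
finite direct sum of shifts of bimodules
$R\otimes_{R^{J_1}}R\otimes\dots\otimes_{R^{J_r}}R$, where the $J_i$ are standard
Young subgroups of $\Sg_N$. It is in particular a $Z$-module.

Let $\delta=\prod_{i<j}(y_i-y_j)^2$. The ring $Z[\delta^{-1}]$ is a product of
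copies of $R[\delta^{-1}]$, one for each $\sigma\in\Sg_N$, on which
$y_i\otimes1=1\otimes y_{\sigma(i)}$. For a finitely generated $Z$-module $B$,
let $\rk_\sigma B$ be the rank of the $\sigma$-component of $B[\delta^{-1}]$.
Soergel's theorem \cite{Soe92,Soe07} says that the indecomposable Soergel
bimodules are, up to shift, bimodules $B_w$ for $w\in\Sg_N$, and that
\begin{equation}\label{eq:soergel}
\sum_{\sigma\in\Sg_N}\rk_\sigma(B_w)\,\sigma=C_w .
\end{equation}

\begin{lem}\label{lem:split}
Let $0\to B'\to E\to B\to0$ be an exact sequence of graded $Z$-modules in which
$B$ and $B'$ are Soergel bimodules. Then the sequence splits.
\end{lem}

\begin{proof}
Tensoring with $B$ is exact, and is adjoint on both sides to tensoring with a
Soergel bimodule. Hence $\operatorname{Ext}^1_{R\otimes R}(B,B')$ is isomorphic,
as an $R_0$-module, to the first Hochschild cohomology of a Soergel bimodule.
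The latter is a free $R$-module by a theorem of Rasmussen; see
\cite[Corollary~3.6]{GHMN}. On the other hand, the sequence splits over
$Z\otimes_{R_0}\operatorname{Frac}(R_0)$, which is a product of fields. Its
class is therefore torsion, and so it vanishes. The degree zero component of a
splitting is a graded splitting.
\end{proof}

\subsection{Isotropic flags}

Let $U$ be a symplectic vector space of dimension $2N$ and let
$K=\mathrm{Sp}(U)$. Note that the rank of $K$ is the size of the matrix, and not
$n$. Let $\mathfrak p\cong\bigwedge^2U$ be the space of self-adjoint
endomorphisms of $U$. Put $\eta=0$ if $\chi=\sp$ and $\eta=1$ if $\chi=\so$, and
let
\[
X=\mathfrak p\times U^{\eta},\qquad S=\C[X],
\]
where $U^0=0$ and $S$ is graded by degree.

Let $\cF$ be the variety of isotropic flags $0=F_0\subset F_1\subset\dots\subset F_N$
in $U$. It carries the line bundles $L_i=F_i/F_{i-1}$ and
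$\cO(a)=\bigotimes_iL_i^{-a_i}$ for $a\in\Z^N$. We call $a$ \emph{dominant} if
$a_1\geq\dots\geq a_N\geq0$, and then $W_a$ denotes the irreducible $K$-module
of highest weight $a$. It is self-dual. Let $\rho=(N,\dots,1)$. By the
Borel--Weil--Bott theorem, $\RG(\cF,\cO(c))$ vanishes unless $c+\rho=w(a+\rho)$
for a dominant $a$ and a signed permutation $w$, in which case it is $W_a$ in
cohomological degree $\ell(w)$.

Consider the vector bundle over $\cF$ given by
\[
Y=\{(F,\xi,v)\in\cF\times X:\ \xi F_i\subseteq F_i\text{ for all }i,\ v\in F_N\}.
\]
Let $y_i$ be the eigenvalue of $\xi$ on $L_i$. Write $\eps_i$ for the unit
vectors of $\Z^N$. Let $\Psi$ consist of the $\eps_i\pm\eps_j$ with $i<j$,
together with the $\eps_i$ if $\eta=1$. The weights of $\bigwedge^2U$ and $U$
show that
\begin{itemize}
\item the kernel of $(y_1,\dots,y_N)\colon Y\to\cF\times\C^N$ is filtered by the
line bundles $\cO(-\beta)$ with $\beta\in\Psi$;
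\item the quotient $(\cF\times X)/Y$ is filtered by the $\cO(\beta)$ with
$\beta\in\Psi$.
\end{itemize}

The characteristic polynomial of $\xi\in\mathfrak p$ is the square of a monic
Pfaffian of degree $N$. The coefficients of this Pfaffian define a map
$R_0\to S^K$, and on $Y$ its roots are $y_1,\dots,y_N$. Thus
\[
P(a)=\RG(Y,\cO(a))
\]
lies in the bounded derived category of graded $K$-equivariant modules over
$\widehat S=S\otimes_{R_0}R$. For a finite-dimensional $K$-module $V$ we define
\[
C_V(a,b)=\big(V\otimes P(a)\otimes^{\mathbf L}_SP(b)\big)^K .
\]
This is a complex of graded $Z$-modules, the left and right copies of $R$ acting
through $P(a)$ and $P(b)$ respectively. Call such a complex \emph{good} if its
cohomology is concentrated in degree $0$ and is a Soergel bimodule.

\begin{thm}\label{thm:good}
The complex $C_V(a,b)$ is good for every $V$ and all dominant $a$ and $b$.
\end{thm}

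\section{Proof of positivity for the dual Jacobi--Trudi matrices}\label{sec:JT}

The argument has three steps.
\begin{itemize}
\item We compute the ranks of $C_V(a,b)$, which links it to the matrices
\eqref{eq:A} (Lemma~\ref{lem:ranks}).
\item We prove Theorem~\ref{thm:good} for the trivial module
(Lemma~\ref{lem:base}).
\item We describe the effect of tensoring with $U$ (Lemma~\ref{lem:step}). This
gives the theorem for $U^{\otimes d}$, and hence for its direct summands.
\end{itemize}
A complex is said to be \emph{built from} certain complexes if it is an iterated
extension of them. Shifts of the internal grading are mostly suppressed, but
cohomological shifts are not.

\subsection{The ranks}

Let $\psi_c=(z^{c+1}-z^{-c-1})/(z-z^{-1})$, and put
$\varphi_c=\psi_c-\eta\,\psi_{c-1}$ for $c\geq0$. The $\varphi_c$ form a basis
of the Laurent polynomials invariant under $z\mapsto z^{-1}$.

\begin{lem}\label{lem:ranks}
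For dominant $a$ and $b$, the sum $\sum_r(-1)^r\rk_\sigma H^r(C_V(a,b))$ is the
coefficient of $\prod_i\varphi_{b_{\sigma(i)}}(z_i)$ in
$\ch V(z_1,\dots,z_N)\prod_i\varphi_{a_i}(z_i)$.
\end{lem}

\begin{proof}
Where $\delta\neq0$, the generalised eigenspaces of $\xi$ are $N$ mutually
orthogonal symplectic planes. A self-adjoint endomorphism of a symplectic plane
is a scalar. Fix a decomposition $U=U_1\oplus\dots\oplus U_N$ into such planes
and let $K_0=\prod_i\mathrm{Sp}(U_i)$. Then
\[
\Spec\widehat S[\delta^{-1}]=K\times^{K_0}\big(U^\eta\times\Spec R[\delta^{-1}]\big).
\]
A stable flag with the prescribed order of eigenvalues is a choice of a line in
each $U_i$. For $\eta=1$ this line must contain the component of $v$ in $U_i$.
Hence $P(a)[\delta^{-1}]$ corresponds to the $K_0$-equivariant module
$\bigotimes_iQ_{a_i}(U_i)\otimes R[\delta^{-1}]$, where
\[
Q_c(U_i)=\Sym^cU_i^*\quad(\eta=0),\qquad
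Q_c(U_i)=\bigoplus_{d\geq c}\Sym^dU_i^*\quad(\eta=1).
\]
The $\sigma$-component of $C_V(a,b)[\delta^{-1}]$ is therefore
\begin{equation}\label{eq:generic}
\Big(V\otimes\bigotimes_{i}\big(Q_{a_i}(U_i)\otimes^{\mathbf L}_{\C[U_i^\eta]}
Q_{b_{\sigma(i)}}(U_i)\big)\Big)^{K_0}\otimes R[\delta^{-1}].
\end{equation}
For $\eta=1$ the ideal $Q_c(U_i)$ has the free resolution
$\Sym^{c-1}U_i^*\otimes\C[U_i]\to\Sym^cU_i^*\otimes\C[U_i]$. In both cases, then,
the Euler characteristic of \eqref{eq:generic} is the inner product of the
$K_0$-characters $\ch V\prod_i\varphi_{a_i}(z_i)$ and
$\prod_i\ch Q_{b_{\sigma(i)}}(U_i)$. The $\psi_c$ with $c\geq0$ are orthonormal,
so $\langle\varphi_c,\ch Q_d\rangle=[c=d]$. The claim follows.
\end{proof}

\subsection{The trivial module}

Write $\Sg_a$ for the stabiliser of $a$ in $\Sg_N$.

\begin{lem}\label{lem:base}
Let $a$ and $b$ be dominant. Then $C_\C(a,b)=0$ if $a\neq b$, and $C_\C(a,a)$ is
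the bimodule $Z_a=R\otimes_{R^{\Sg_a}}R$ in cohomological degree $0$.
\end{lem}

\begin{proof}
For $I\subseteq\Psi$ put $\beta_I=\sum_{\beta\in I}\beta$. The Koszul resolution
of $Y$ in $\cF\times X$ shows that $P(a)$, as a complex of $S$-modules, is built
from the complexes $\RG(\cF,\cO(a-\beta_I))\otimes S[\,|I|\,]$. Their generators
have internal degree $|I|$. The sheaf of functions on $Y$, viewed on $\cF$, is
filtered by the $R$-modules $\cO(\gamma)\otimes R$, where $\gamma$ runs over the
sums of multisets in $\Psi$. This filtration is finite in each internal degree.
So $C_\C(a,b)$, as a complex of right $R$-modules, is built from the pieces
\begin{equation}\label{eq:pieces}
\big(\RG(\cF,\cO(a-\beta_I))\otimes\RG(\cF,\cO(b+\gamma))\big)^K\otimes R[\,|I|\,].
\end{equation}
By Borel--Weil--Bott, a piece vanishes unless
$\|a+\rho-\beta_I\|=\|b+\rho+\gamma\|$.

We have $\|b+\rho+\gamma\|\geq\|b+\rho\|$, with equality only for $\gamma=0$.
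Next, $\zeta=\rho-\beta_I$ has the form $\sum_\alpha c_\alpha\alpha$, summed over
the positive roots of $K$, where $c_\alpha=\pm\frac12$ for short roots and
$c_\alpha\in\{0,\frac12\}$ for long roots. It thus lies in the zonotope
$\sum_\alpha[-\frac12,\frac12]\alpha$, which is the convex hull of the Weyl group
orbit of $\rho$. Hence $\|\zeta\|\leq\|\rho\|$. Also $(a,\zeta)\leq(a,\rho)$, so
\[
\|a+\rho-\beta_I\|\leq\|a+\rho\|.
\]
Suppose equality holds. Then $\zeta=w\rho$ is a vertex, and this forces
$c_\alpha=\pm\frac12$ according to the sign of $w^{-1}\alpha$. The long roots
show that $w\in\Sg_N$, and $I=\{\alpha>0:w^{-1}\alpha<0\}$. Since
$(a,\beta_I)=0$, we get $w\in\Sg_a$. Conversely, each $w\in\Sg_a$ gives one such
$I$, with $|I|=\ell(w)$ and $a+\rho-\beta_I=w(a+\rho)$.

If $C_\C(a,b)\neq0$, these inequalities give $\|b+\rho\|\leq\|a+\rho\|$.
Exchanging $a$ and $b$, we see that the two norms are equal. A non-zero piece
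\eqref{eq:pieces} must then have $\gamma=0$ and $I$ as just described, which
forces $a=b$. For $a=b$ the piece belonging to $w\in\Sg_a$ is a copy of $R$ in
cohomological degree $0$, generated in internal degree $\ell(w)$. So
$C_\C(a,a)$ is a module $E$ in degree $0$, free as a right $R$-module, with the
same Hilbert series as $Z_a$.

Being free, $E$ embeds in $E[\delta^{-1}]$. By Lemma~\ref{lem:ranks} the
$\sigma$-component vanishes for $\sigma\notin\Sg_a$, so $E$ is a $Z_a$-module.
For flags $F$ and $F'$, let $D_i$ be the determinant of the pairing between
$F_i$ and $F_i'$. With $a_{N+1}=0$, the invariant section
$\prod_iD_i^{a_i-a_{i+1}}$ of $\cO(a)\boxtimes\cO(a)$ defines an element
$h\in E$ of degree $0$. Its image in \eqref{eq:generic} is its restriction to the
flags
\[
F_i=\bigoplus_{j\leq i}\ell_j,\qquad F'_i=\bigoplus_{\sigma(j)\leq i}\ell'_j,
\]
where $\ell_j$ and $\ell_j'$ are lines in $U_j$. If $\sigma\in\Sg_a$, then
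$\sigma$ preserves $\{1,\dots,i\}$ whenever $a_i>a_{i+1}$. The restriction is
then non-zero wherever $\ell_j\neq\ell_j'$ for all $j$. Therefore the map
$Z_a\to E$ sending $1$ to $h$ is injective, and the Hilbert series show that it
is bijective.
\end{proof}

\subsection{Tensoring with the defining module}

\begin{lem}\label{lem:step}
For dominant $b$, the complex of $\widehat S$-modules $U\otimes P(b)$ is built
from direct summands of complexes $P(b')\otimes_{R^J}R$, where $b'$ is dominant
and $J$ is a standard Young subgroup.
\end{lem}

\begin{proof}
Divide $\{1,\dots,N\}$ into the maximal intervals on which $b$ is constant. To
such an interval $\{j,\dots,l\}$ attach the bundle $\cG=F_l/F_{j-1}$. The trivial
bundle $U$ is filtered by these bundles and their duals. So $U\otimes P(b)$ is
built from the complexes $\RG(Y,\cO(b)\otimes\cG^*)$ and
$\RG(Y,\cO(b)\otimes\cG)$.

Fix an interval and let $J$ be its symmetric group. Define $Y_J$ like $Y$ but
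without $F_j,\dots,F_{l-1}$, and let $\tau\colon Y\to Y_J$ be the projection.
Both $\cO(b)$ and $\cG$ are pulled back from $Y_J$. Locally $\tau$ is the base
change of the Grothendieck--Springer map for $\mathfrak{gl}_{l-j+1}$ along the
smooth map $\xi\mapsto\xi|_\cG$. The classical computation of the direct image
under that map gives
\begin{equation}\label{eq:GS}
\mathbf R\tau_*\cO_Y=\cO_{Y_J}\otimes_{R^J}R .
\end{equation}

We claim that $\cG^*$ is a direct summand of $\mathbf R\tau_*L_j^{-1}$. Factor
$\tau$ through the variety $Y'\subseteq\mathbb P(\cG)$ of $\xi$-stable lines
$L_j$. By \eqref{eq:GS} for the interval $\{j+1,\dots,l\}$, the direct image of
$L_j^{-1}$ on $Y'$ has $L_j^{-1}$ as a summand. Now $Y'$ is the zero locus of
the regular section of the relative tangent bundle of $\mathbb P(\cG)$ induced by
$\xi$. So $L_j^{-1}|_{Y'}$ has a Koszul resolution by the sheaves $\Omega^r(1)$.
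Their derived direct images on $Y_J$ are $\cG^*$ for $r=0$ and zero for $r>0$,
which proves the claim.

By the projection formula and \eqref{eq:GS},
\[
\RG(Y,\cO(b)\otimes\cG^*)=\RG(Y_J,\cO(b)\otimes\cG^*)\otimes_{R^J}R .
\]
By the claim this is a summand of $P(b+\eps_j)\otimes_{R^J}R$, and $b+\eps_j$ is
dominant. The dual argument shows that $\RG(Y,\cO(b)\otimes\cG)$ is a summand of
$P(b-\eps_l)\otimes_{R^J}R$. Here $b-\eps_l$ is dominant unless $l=N$ and
$b_N=0$.

It remains to find $P(b-\eps_N)$ when $b_N=0$. Let $Y_0\subseteq Y$ be the locus
where $v\in F_{N-1}$. Since $\xi$ is a scalar on the plane
$F_{N-1}^\perp/F_{N-1}$, forgetting $F_N$ makes $Y_0$ a $\mathbb P^1$-bundle. The
line bundle $\cO(b-\eps_N)$ has degree $-1$ on its fibres, so it has no
cohomology on $Y_0$. If $\eta=0$, then $Y_0=Y$ and $P(b-\eps_N)=0$. If $\eta=1$,
then $v$ defines a section of $L_N$ with zero divisor $Y_0$. The sequence
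\[
0\to\cO(b)\to\cO(b-\eps_N)\to\cO(b-\eps_N)|_{Y_0}\to0
\]
then gives $P(b-\eps_N)\cong P(b)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Good complexes are closed under direct sums, direct summands and
$-\otimes_{R^J}R$. By Lemma~\ref{lem:split} they are also closed under
extensions. Lemma~\ref{lem:step} shows that $C_{V\otimes U}(a,b)$ is built from
summands of complexes $C_V(a,b')\otimes_{R^J}R$ with $b'$ dominant. Starting from
Lemma~\ref{lem:base}, we obtain the theorem for $V=U^{\otimes d}$ by induction
on $d$. Every irreducible $K$-module is a summand of some $U^{\otimes d}$, and
$C_V(a,b)$ is additive in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G(z)=\prod_{k=1}^n(z+z^{-1}+x_k+x_k^{-1})=\sum_re_rz^{r-n}$. For $\eta=1$ we
have $\varphi_c=(z^{c+1/2}+z^{-c-1/2})/(z^{1/2}+z^{-1/2})$. Clearing
denominators, we find that the coefficient of $\varphi_d$ in $G\varphi_c$ is
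\[
e_{n+d-c}-e_{n+c+d+2}\quad(\eta=0),\qquad e_{n+d-c}+e_{n+c+d+1}\quad(\eta=1).
\]
Since $e_r=e_{2n-r}$, this is $A^\chi_{s,t}$ for $c=m-s$ and $d=n+m-t$.

Put $a_i=m-s_{N+1-i}$ and $b_j=n+m-t_{N+1-j}$. These weights are dominant by
hypothesis. Let $M$ be the matrix of the theorem with its rows and columns
reversed. Then $\prod_iM_{i,\sigma(i)}$ is the coefficient of
$\prod_i\varphi_{b_{\sigma(i)}}(z_i)$ in $\prod_iG(z_i)\varphi_{a_i}(z_i)$. The
symplectic dual Cauchy identity (see \cite{BG}) reads
\[
\prod_{i=1}^NG(z_i)=\sum_{\nu\subseteq(N^n)}\sp_\nu(\x)\,\ch W_{\tilde\nu}(z_1,\dots,z_N),
\qquad\tilde\nu=(n-\nu_N',\dots,n-\nu_1').
\]
Let $E_\nu=H^0(C_{W_{\tilde\nu}}(a,b))$. Theorem~\ref{thm:good} and
Lemma~\ref{lem:ranks} give
\[
\prod_iM_{i,\sigma(i)}=\sum_{\nu\subseteq(N^n)}\sp_\nu(\x)\,\rk_\sigma E_\nu .
\]
By \eqref{eq:imm} and \eqref{eq:soergel}, the coefficient of $\sp_\nu(\x)$ in
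$\Imm_w(M)$ is the number of shifts of $B_w$ among the indecomposable summands of
the Soergel bimodule $E_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cell}]
We follow the method of \cite{LPP}. Take $N\geq\la_1,\nu_1$. Let $M$ be the
$2N\times2N$ matrix formed from the rows and columns that \eqref{eq:JT} uses for
the two shapes, in weakly decreasing order. Colour those of $\la/\mu$ black and
those of $\nu/\kappa$ white. Encode the colouring as a walk on $\Z$ starting at
$0$. First read rows $1,\dots,2N$, stepping up for black and down for white.
Then read columns $2N,\dots,1$, stepping down for black and up for white.

By \cite[Proposition~4.3]{RS05}, the product of the black and white minors is a
sum of Temperley--Lieb immanants of $M$. There is one term for each non-crossing
matching of the $4N$ steps which pairs up-steps with down-steps. These immanants
are Kazhdan--Lusztig immanants \cite{RS06}, so they are $\sp$-positive.

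In such a matching, paired steps join the same two heights, because the steps
between them are paired among themselves. The matching therefore still
contributes when the walk is replaced by its absolute value. In the new
colouring, the $i$-th black row is the earlier of the old $i$-th black and $i$-th
white rows, and likewise for columns. The new minors are thus those of
$(\la\vee\nu)/(\mu\vee\kappa)$ and $(\la\wedge\nu)/(\mu\wedge\kappa)$. The last
assertion is the case $\chi=\sp$ and $m=0$.
\end{proof}

\section{Proofs of the ribbon formulae}\label{sec:ribbon}

\subsection{An exchange lemma}

Fix a subset $\mathcal P$ of a commutative $\C$-algebra which contains $0$ and
$1$ and is closed under sums and products. A \emph{generalised submatrix} of a
matrix is given by weakly increasing sequences of rows and of columns of the
same length. Call a matrix \emph{positive} if all Kazhdan--Lusztig immanants of
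its generalised submatrices lie in $\mathcal P$.

Let $A$ be a finite matrix with row set $I$ and column set $J$. Order
$I\sqcup J$ by listing the rows in decreasing order and then the columns in
increasing order, and regard this order as cyclic. For $T\subseteq I\sqcup J$
with $|T|=|I|$, put
\begin{equation}\label{eq:plucker}
\Delta_T=\det A[I\setminus T,\;J\cap T].
\end{equation}
These are the Pl\"ucker coordinates of a point of the affine cone over the
Grassmannian, and every point with $\Delta_I=1$ arises in this way. Let $\cB_d$
be the dual canonical basis of the degree $d$ part of the Pl\"ucker algebra, and
let $\cB=\bigcup_d\cB_d$. We use two known facts.
\begin{enumerate}
\item[(G1)] The cyclic shift of the Pl\"ucker coordinates permutes $\cB_d$.
\item[(G2)] For a generic matrix $A$, the non-zero Kazhdan--Lusztig immanants of
generalised submatrices form a basis of $\C[A]$. The substitution
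\eqref{eq:plucker} maps each $\cB_d$ injectively into this basis, and maps $\cB$
onto it.
\end{enumerate}
Fact (G1) is \cite[Theorem~2.1(4)]{Lam}, which rests on work of Rhoades. In
(G2), the immanants form the dual canonical basis of $\C[A]$ by Du and Skandera
\cite{Du,Ska}. The second sentence is the standard compatibility of canonical
bases with restriction to the big cell. Namely, $\cB_d$ restricts by definition
to part of the dual canonical basis of the maximal unipotent subgroup, and these
parts together span $\C[A]$. This algebra is the classical limit of the quantum
unipotent subgroup of a Grassmannian permutation, which is the quantum matrix
algebra with the entries of $A$ as dual PBW generators \cite[\S12]{GLS}. Its dual
canonical basis is determined by bar invariance and unitriangularity in these
generators \cite[\S4]{Kim}, as is that of Du.

\begin{lem}\label{lem:exchange}
Let $A$ be positive and suppose that $\Delta_T=1$. Let $p_1,\dots,p_k\in T$ and
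$q_1,\dots,q_k\notin T$ be distinct elements such that
$p_k,\dots,p_1,q_1,\dots,q_k$ are in cyclic order, in either direction. Then the
matrix $\big(\Delta_{(T\setminus\{p_i\})\cup\{q_j\}}\big)_{1\leq i,j\leq k}$ is
positive.
\end{lem}

\begin{proof}
Call a Pl\"ucker vector positive if all elements of $\cB$ take values in
$\mathcal P$ on it. By (G2), a matrix is positive exactly when its vector
\eqref{eq:plucker} is. By (G1), positivity depends only on the cyclic order.

Let $u$ be an element of the ground set. \emph{Deleting} $u$ keeps the
coordinates not containing $u$, and \emph{contracting} $u$ keeps those containing
it. Both operations come from graded embeddings of smaller Pl\"ucker algebras.
We claim that these embeddings send $\cB_d$ into $\cB_d$. By (G1) we may assume
that $u$ is last in the case of deletion, and first in the case of contraction.
Under \eqref{eq:plucker}, the embedding then becomes the inclusion
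$\C[A']\subseteq\C[A]$, where $A$ is generic and $A'$ omits one column or one
row. This inclusion sends immanants to immanants. By (G2), an element of degree
$d$ whose image in $\C[A]$ is a basis element must belong to $\cB_d$. This proves
the claim, so both operations preserve positivity.

Now contract all elements of $T$ other than the $p_i$, and delete all elements
outside $T$ other than the $q_j$. Rotate so that the $p_i$ come first. The
result is a positive vector whose leading coordinate is $\Delta_T=1$. Its matrix
is the one in the statement, possibly with rows and columns both reversed.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:ribbon} and~\ref{thm:NP}}

We may assume that $\la/\mu$ is connected. Indeed, the indices of different
components are separated by an unused index. So $M_{i,j}=0$ whenever piece $i$
lies in a component with larger indices than the component of piece $j$. Only
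permutations preserving each component then contribute to \eqref{eq:imm}, and
both sides of (i) factor over the components. In the compatible case the pieces
of a component are numbered consecutively. Since $C_{w\times w'}=C_wC_{w'}$ in a
Young subgroup, each immanant of $M$ is zero or a product of immanants belonging
to the components.

For (i), recall that Macdonald's ninth variation of a skew Schur function is the
minor \eqref{eq:JT} of a generic upper unitriangular matrix. The Hamel--Goulden
formula holds for these functions \cite{FK,KY}, with entries given by the minors
\eqref{eq:ribbon}. Specialising the generic matrix to $A^\chi$ and using
\eqref{eq:JT} proves (i).

For (ii), let the cells of $\la/\mu$ have indices $c_0,\dots,c_1-1$, so that
$c_1\leq n+m$. Let $d_\la(c)$ be the number of $j\geq1$ with $\la_j'-j+1>c$. The
cell of index $c$ in column $j$ lies in $\la/\mu$ exactly when
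$d_\mu(c)<j\leq d_\la(c)$. Let $d_\Theta(c)$ be the column of cell $c$ of the
infinite ribbon, and put
\[
f=d_\mu-d_\Theta,\qquad g=d_\la-d_\Theta .
\]
The $r$-th translate meets $\la/\mu$ in the indices $c$ with $f(c)<r\leq g(c)$.
From $c-1$ to $c$, each of $f$ and $g$ changes by $0$ or $1$ if $c\in\Theta$, and
by $0$ or $-1$ otherwise. Moreover $f<g$ on $\{c_0,\dots,c_1-1\}$, and $f=g$ at
$c_0-1$ and at $c_1$.

Form a closed walk on $\Z$ by following $f$ from $c_0-1$ to $c_1$ and then
following $g$ back. Label the step from $f(c-1)$ to $f(c)$ by ``row $c$'', and
the step from $g(c)$ to $g(c-1)$ by ``column $c$''. By the preceding paragraph,
a step labelled by $c$ descends from $r$ to $r-1$ exactly when the $r$-th
translate contains a piece $[c,t)$. A step labelled by $c$ ascends from $r-1$ to
$r$ exactly when that translate contains a piece $[s,c)$. The descent $p_i$ and
the ascent $q_i$ belonging to the $i$-th piece are
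\[
p_i=\begin{cases}\text{row }s_i&\text{if }s_i\notin\Theta,\\
\text{column }s_i&\text{if }s_i\in\Theta,\end{cases}
\qquad
q_i=\begin{cases}\text{column }t_i&\text{if }t_i\notin\Theta,\\
\text{row }t_i&\text{if }t_i\in\Theta.\end{cases}
\]
By compatibility, the walk crosses each level at most once in each direction. It
therefore falls monotonically from its maximum to its minimum and then rises
monotonically. So $p_k,\dots,p_1,q_1,\dots,q_k$ are in cyclic order.

Let $A$ be the submatrix of $A^\chi$ with rows $I=\{c_0,\dots,m\}$ and columns
$J=\{c_0,\dots,n+m\}$. It is positive by Theorem~\ref{thm:main}, with
$\mathcal P$ the set of $\sp$-positive Laurent polynomials. If $s_i\notin\Theta$,
then $d_\mu$ drops at $s_i$, so $s_i=\mu_j'-j+1\leq m$ for some $j$. Together
with $\Theta\subseteq\Z_{\leq m}$, this shows that all $p_i$ and $q_i$ lie in
$I\sqcup J$.

Put $\Theta_0=\Theta\cap I=\Theta\cap J$ and
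$T=(I\setminus\Theta_0)\sqcup\Theta_0$. Then $\Delta_T$ is a principal minor of a
unitriangular matrix, so $\Delta_T=1$. If $s_i=t_j$, then
$\Delta_{(T\setminus\{p_i\})\cup\{q_j\}}$ is again a principal minor and equals
$1$. Otherwise it is the minor with rows
$(\Theta_0\cup\{s_i\})\setminus\{t_j\}$ and columns
$(\Theta_0\cup\{t_j\})\setminus\{s_i\}$. By unitriangularity this is $0$ for
$s_i>t_j$ and reduces to \eqref{eq:ribbon} for $s_i<t_j$. In all cases it equals
$M_{i,j}$, and Lemma~\ref{lem:exchange} proves (ii).

For Theorem~\ref{thm:NP}, let $\mathcal P$ be the set of Schur positive symmetric
functions. Take $I=J=\{c_0,\dots,c_1\}$, and let $A_{s,t}$ be the elementary
symmetric function of degree $t-s$. Haiman's theorem, in the form of
\cite[Proposition~3]{RS06}, says that the corresponding matrix of complete
symmetric functions is positive. Applying the involution $\omega$ shows that $A$
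is positive. The argument above now goes through for every $\Theta$. \qed

\begin{thebibliography}{99}

\bibitem{AFHS} S.~P.~Albion, I.~Fischer, H.~H\"ongesberg and F.~Schreier-Aigner,
\emph{Skew symplectic and orthogonal characters through lattice paths},
European J. Combin. \textbf{122} (2024), 104000.

\bibitem{Bez} R.~Bezrukavnikov, \emph{Quasi-exceptional sets and equivariant
coherent sheaves on the nilpotent cone}, Represent. Theory \textbf{7} (2003).

\bibitem{BG} D.~Bump and A.~Gamburd, \emph{On the averages of characteristic
polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006).

\bibitem{Dodd} C.~Dodd, \emph{Equivariant coherent sheaves, Soergel bimodules,
and categorification of affine Hecke algebras}, arXiv:1108.4028.

\bibitem{Du} J.~Du, \emph{Canonical bases for irreducible representations of
quantum $\mathrm{GL}_n$}, Bull. London Math. Soc. \textbf{24} (1992).

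\bibitem{FK} A.~M.~Foley and R.~C.~King, \emph{Determinantal and Pfaffian
identities for ninth variation skew Schur functions and $Q$-functions},
arXiv:2002.11796.

\bibitem{GOY} S.~Gao, G.~Orelowitz and A.~Yong, \emph{Newell--Littlewood
numbers}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Cluster structures on
quantum coordinate rings}, Selecta Math. \textbf{19} (2013).

\bibitem{GHMN} E.~Gorsky, M.~Hogancamp, A.~Mellit and K.~Nakagane, \emph{Serre
duality for Khovanov--Rozansky homology}, Selecta Math. \textbf{25} (2019),
arXiv:1902.08281.

\bibitem{Hai} M.~Haiman, \emph{Hecke algebra characters and immanant
conjectures}, J. Amer. Math. Soc. \textbf{6} (1993).

\bibitem{HG} A.~M.~Hamel and I.~P.~Goulden, \emph{Planar decompositions of
tableaux and Schur function determinants}, European J. Combin. \textbf{16} (1995).

\bibitem{JLW} N.~Jing, Z.~Li and D.~Wang, \emph{Skew symplectic and orthogonal
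Schur functions}, SIGMA \textbf{20} (2024).

\bibitem{Kato} S.~Kato, \emph{An exotic Deligne--Langlands correspondence for
symplectic groups}, Duke Math. J. \textbf{148} (2009).

\bibitem{KY} J.~S.~Kim and M.~Yoo, \emph{Generalized Schur function determinants
using the Bazin identity}, SIAM J. Discrete Math. \textbf{35} (2021).

\bibitem{Kim} Y.~Kimura, \emph{Quantum unipotent subgroup and dual canonical
basis}, Kyoto J. Math. \textbf{52} (2012).

\bibitem{KT} K.~Koike and I.~Terada, \emph{Young diagrammatic methods for the
restriction of representations of complex classical Lie groups to reductive
subgroups of maximal rank}, Adv. Math. \textbf{79} (1990).

\bibitem{Lam} T.~Lam, \emph{Cyclic Demazure modules and positroid varieties},
arXiv:1809.04965.

\bibitem{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, \emph{Schur positivity and
Schur log-concavity}, Amer. J. Math. \textbf{129} (2007).

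\bibitem{LN} T.~Le and S.~Nguyen, \emph{Skew hives, skew skeps, skew Schur
log-concavity}, arXiv:2608.13544.

\bibitem{Nan} V.~Nandakumar, \emph{Equivariant coherent sheaves on the exotic
nilpotent cone}, Represent. Theory \textbf{17} (2013).

\bibitem{NP} S.~Nguyen and P.~Pylyavskyy, \emph{Temperley--Lieb immanants of
ribbon decomposition matrices}, arXiv:2605.12880.

\bibitem{RS05} B.~Rhoades and M.~Skandera, \emph{Temperley--Lieb immanants},
Ann. Comb. \textbf{9} (2005).

\bibitem{RS06} B.~Rhoades and M.~Skandera, \emph{Kazhdan--Lusztig immanants and
products of matrix minors}, J. Algebra \textbf{304} (2006).

\bibitem{Ska} M.~Skandera, \emph{On the dual canonical and Kazhdan--Lusztig bases
and 3412-, 4231-avoiding permutations}, J. Pure Appl. Algebra \textbf{212} (2008).

\bibitem{Soe92} W.~Soergel, \emph{The combinatorics of Harish-Chandra bimodules},
J. Reine Angew. Math. \textbf{429} (1992).

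\bibitem{Soe07} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare
Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007).

\end{thebibliography}
\end{document}
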